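\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LC}{\mathsf{LC}}
\newcommand{\LCS}{\mathsf{LC}_2}
\newcommand{\D}{\mathsf{D}}
\newcommand{\SN}{\mathsf{SN}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\efq}{\mathsf{efq}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\red}{\mapsto}
\newcommand{\prune}{\rightsquigarrow}
\newcommand{\ared}{\Rrightarrow}
\newcommand{\tests}[1]{\lVert #1\rVert}

\begin{document}

\title[Strong Normalization for Dummett's Logic]{On Natural Deduction for Dummett's Logic LC: Strong Normalization and the Subformula Property}
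\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aschieri gave a Curry-Howard correspondence for first-order and second-order Dummett's logic and proved that head reduction terminates. We prove that every reduction terminates, in the full second-order calculus and in the presence of permutative conversions. We then add two rules, applied to outermost instances of Dummett's inference, and show that all reduction sequences remain finite and end in a deduction with the Subformula Property. The same method yields a cut-free sequent calculus for second-order Dummett's logic, and an algorithm that converts natural deductions into it.
\end{abstract}

\maketitle

\section{Introduction}

Dummett's logic $\LC$ \cite{Dummett} is what intuitionistic predicate logic becomes when any two formulas are declared comparable: $(A\to B)\lor(B\to A)$. In natural deduction this is the rule $\D$, which infers $C$ from a deduction of $C$ assuming $A\to B$ and a deduction of $C$ assuming $B\to A$. Aschieri \cite{A16} read the rule as a parallel composition $u\parallel_a v$ of two programs that exchange messages over the channel $a$. His main theorem says that one strategy, head reduction, terminates on all proof terms of $\LC$ and of its second-order extension $\LCS$. On closed proofs of existential formulas it computes an Herbrand disjunction.

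Three questions are left open in \cite{A16}. Does every strategy terminate? A positive answer is conjectured there for the fragment $\forall,\to,\land,\lor$. Which further reductions lead to the Subformula Property? And does $\LCS$ have a cut-free sequent calculus? We answer all three.

\subsection{Earlier Work}

The closest later results concern propositional logic. Aschieri, Ciabattoni and Genco \cite{ACG17} introduced \emph{cross reductions} and gave a terminating strategy for propositional $\LC$. In its normal forms, $\D$ may still compare conjunctions of subformulas. They extended weak normalization to other propositional intermediate logics in \cite{ACG18}. In \cite{ACG20} they proved strong normalization for a simply typed calculus in which the parallel rules cannot be nested. We know of no strong normalization theorem for the calculus of \cite{A16}, even without quantifiers.

Cut-free calculi for first-order $\LC$ do exist. They include Corsi's sequent calculus \cite{Corsi}, which builds on Sonobe's propositional one \cite{Sonobe}, Tiu's hypersequents \cite{Tiu} and Lyon's nested sequents \cite{Lyon}. They do not provide reductions on natural deductions. At second order, Lahav and Avron \cite{LA} proved semantically that cut is admissible for G\"odel logic, which unlike $\LCS$ has constant domains.

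\subsection{The Results}

\begin{thmA}
Every proof term of $\LCS$ is strongly normalizing for the reductions of \cite{A16}, applied in arbitrary contexts. This remains true if one adds the permutative conversions for $\lor,\exists,\bot$, the removal of unused $\D$-inferences, and communication from arbitrary depth inside a process.
\end{thmA}

\begin{thmB}
Add to these reductions the rules \emph{split} and \emph{exchange} of Section~\ref{sec:sub}. Take any deduction of $C$ from $\Gamma$, with its channels $\eta$-expanded. Then every reduction sequence is finite. In the normal form, every formula is a subformula of $\Gamma,C$, except for assumptions $G\to G'$ that are discharged by $\D$. These occur only as major premises, and $G,G'$ are subformulas of $\Gamma,C$.
\end{thmB}

\begin{thmC}
The cut-free sequent calculus of Section~\ref{sec:seq} is sound and complete for $\LCS$. A cut-free derivation can be computed from any natural deduction.
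\end{thmC}

The two new rules of Theorem B have a side condition on the position where they are applied, which does not mention types. Remark~\ref{rem:exposed} shows that without it they would not give the Subformula Property. The reductions of Theorem A may be interleaved with them at will.

\subsection{Choice and Pruning}

Head reduction keeps $v$ fixed while it evaluates $u$ in $u\parallel_a v$. Aschieri can therefore replace $a$ by a single realizer, built from $v$ and an abort operator, and study $u$ in isolation. We borrow this idea of local simulation. Under free reduction, however, $u$ may talk to infinitely many successive versions of $v$, each shaped by earlier versions of $u$.

Two devices remove the obstacle. The first is a \emph{countable choice} operator, which gathers all the versions of $v$ into one realizer. Finite non-deterministic choice was used for normalization proofs in \cite{A13,AZ}. The second is \emph{pruning}, which lets a top-level process be replaced by one of its subterms. Pruning does the work of abort. Its termination also provides the induction measure for Theorems B and C.

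The surrounding framework is reducibility by test stacks \cite{Parigot,Krivine}, with permutative conversions treated as steps inside the stack, as in \cite{LS}.

\subsection{Plan of the Paper}

Section~\ref{sec:system} presents the calculus. Section~\ref{sec:real} develops realizability and proves Theorem A. Sections~\ref{sec:sub} and~\ref{sec:seq} prove Theorems B and C.

\section{The System $\LCS$}\label{sec:system}

Formulas are those of \cite{A16}. They are built from atoms $\mathcal P(m_1,\dots,m_n)$, $X(m)$ and $\bot$ by $\land,\lor,\to,\forall\alpha,\exists\alpha,\forall X$. Here $m$ ranges over individual terms, $\alpha$ over individual variables and $X$ over predicate variables. The system $\LC$ is the fragment without predicate variables.

\begin{defi}[Proof Terms]
Terms, \textbf{eliminators} $\xi$ and \textbf{cases} $\kappa$ are given by
\begin{align*}
t,u,v&::= x\mid \lambda x\,u\mid \lambda\alpha\,u\mid \Lambda X\,u\mid\langle u,v\rangle\mid \iota_i(u)\mid (m,u)\mid t\,\xi\mid u\parallel_a v\\
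\xi&::= t\mid m\mid \lambda\alpha B\mid \pi_i\mid\kappa\\
\kappa&::=[x_0.u_0,x_1.u_1]\mid[(\alpha,x).u]\mid\efq
\end{align*}
with $i\in\{0,1\}$. The typing rules are those of intuitionistic natural deduction, with the usual eigenvariable conditions. The eliminators $t,m,\lambda\alpha B,\pi_i$ eliminate $\to,\forall\alpha,\forall X,\land$, and the three cases eliminate $\lor,\exists,\bot$. To these rules we add
\[
\frac{\Gamma,a:A\to B\vdash u:C\qquad \Gamma,a:B\to A\vdash v:C}{\Gamma\vdash u\parallel_a v:C}\ \D .
\]
The variable $a$ is bound in $u\parallel_av$ and is called a \textbf{channel}.
\end{defi}

The term $\efq(u)$ of \cite{A16} is our $u\,\efq$. We regard $\efq$ as a case with no branches and allow it any conclusion. Bound variables are always chosen distinct from each other and from free variables.

A \textbf{stack} $\sigma$ is a finite sequence of eliminators, and $\epsilon$ is the empty stack. \textbf{Parallel contexts} are given by $\C::=[\ ]\mid \C\parallel_b v\mid u\parallel_b\C$; we also use parallel contexts with several holes. We write $\K t$ for $\lambda y\,t$ with $y$ not free in $t$, and $\kappa^\xi$ for $\kappa$ with $\xi$ appended to every branch. A term $s$ \textbf{occurs freely} in $p$ if it has an occurrence in $p$ at which none of its free variables, of any sort, is bound.

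\begin{defi}[Reduction]\label{def:red}
The relation $\red$ is the closure under all contexts of the following rules and of the mirror images of (com) and (drop).
\[
\begin{array}{ll}
(\beta)&(\lambda x\,u)t\red u[t/x]\qquad(\lambda\alpha\,u)m\red u[m/\alpha]\qquad\langle u_0,u_1\rangle\pi_i\red u_i\\[2pt]
&(\Lambda X\,u)(\lambda\alpha B)\red u[\lambda\alpha B/X]\qquad\iota_i(t)[x_0.u_0,x_1.u_1]\red u_i[t/x_i]\\[2pt]
&(m,t)[(\alpha,x).u]\red u[m/\alpha][t/x]\\[4pt]
\text{(case)}&t\,\kappa\,\xi\red t\,\kappa^\xi\\[4pt]
\text{(par)}&(u\parallel_av)\,\xi\red u\xi\parallel_av\xi\\[4pt]
\text{(com)}&\C[p]\parallel_av\red\C[\,v[\K t/a]\,]\parallel_av\quad\text{if $a\,t$ occurs freely in $p$}\\[4pt]
\text{(drop)}&u\parallel_av\red u\quad\text{if $a$ is not free in $u$}
\end{array}
\]
\end{defi}

The rules of \cite{A16} are $(\beta)$, (par), and (com) restricted to $p=a\,t\,\sigma$. The rule (drop), and communication from inside a context in a different form, appear in \cite{ACG17,ACG18}. In (com), the message $t$ may contain $a$ and the channels bound by $\C$.

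Reduction preserves types and creates no free variables. Only (com) needs a comment. The term $t:A$ depends only on assumptions available at the hole of $\C$. Hence $\K t:B\to A$ is well typed there, and $v[\K t/a]$ has the same type as $p$.

\begin{defi}[Head Forms]
A \textbf{head form} is a term of one of two kinds.
\begin{itemize}
\item An introduction: an abstraction $\lambda x\,u$, $\lambda\alpha\,u$ or $\Lambda X\,u$, or a term $\langle u,v\rangle$, $\iota_i(u)$ or $(m,u)$. Its \textbf{premises} are its immediate subterms.
\item A term $x\,\sigma$ or $x\,\sigma\,\kappa$, where no element of $\sigma$ is a case. Its premises are the proof terms in $\sigma$ and the branches of $\kappa$.
\end{itemize}
\end{defi}

\begin{prop}[Head Form Property]\label{prop:head}
A typed term that is not of the form $u\parallel_av$ is a head form or has a $\red$-reduct.
\end{prop}
\begin{proof}
Write it as $h\,\sigma$, where $h$ is not an elimination. If $h$ is a variable, the term is a head form or contains a (case)-redex. If $h$ is an introduction, then $\sigma=\epsilon$ or, by typing, there is a $(\beta)$-redex. If $h$ is a parallel composition, then $\sigma\ne\epsilon$ and there is a (par)-redex.
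\end{proof}

\section{Realizability and Strong Normalization}\label{sec:real}

\subsection{The Calculus of Realizers}

Realizers live in an untyped calculus:
\[
t::=x\mid\bullet\mid\mathsf c_W\mid\lambda x\,t\mid\iota_i(t)\mid t\,\xi\mid t\parallel_at,
\qquad
\xi::=t\mid[x_j.t_j]_{j<k}\quad(k\le2).
\]
Here $\bullet$ is a constant without reduction rules. There is also a constant $\mathsf c_W$ for each nonempty countable set $W$ of closed terms. These constants are generated in stages indexed by the countable ordinals. Each term is a finite tree, in which $\mathsf c_W$ is a leaf.

The relation $\red$ is the closure under all contexts of (case), (par), (com), (drop) and
\[
(\lambda x\,u)t\red u[t/x],\qquad \iota_i(t)[x_j.u_j]_{j<k}\red u_i[t/x_i]\ \ (i<k),\qquad \mathsf c_W\red w\ \ (w\in W).
\]
We again write $\efq$ for the case with $k=0$.

\begin{defi}[Pruning]
The \textbf{components} of a term are as follows.
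\begin{itemize}
\item Those of $\lambda x\,u$ and of $\iota_i(u)$ are $u[\bullet/x]$ and $u$ respectively.
\item Those of $u\parallel_av$ are $u[\bullet/a]$ and $v[\bullet/a]$.
\item Those of $u\,\xi$ are $u$ and the components of $\xi$. These are $\xi$ itself if $\xi$ is a term, and the terms $u_j[\bullet/x_j]$ if $\xi=[x_j.u_j]_{j<k}$.
\end{itemize}
We write $\C[p]\prune\C[q]$ when $\C$ is a parallel context and $q$ is a component of $p$. This relation is \emph{not} closed under other contexts. Let $\rhd$ be the union of $\red$ and $\prune$, and let $\SN$ be the set of terms with no infinite $\rhd$-sequence.
\end{defi}

``Induction on $t\in\SN$'' means well-founded induction along $\rhd$.

\begin{lem}[Elementary Properties]\label{lem:elem}\mbox{}
\begin{enumerate}
\item If $t\rhd t'$ then $t[s/x]\rhd t'[s/x]$. Hence $t[s/x]\in\SN$ implies $t\in\SN$.
\item If $s\red s'$ then $t[s/x]\red^*t[s'/x]$.
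\item $t\in\SN$ if and only if $t[\bullet/x]\in\SN$.
\item If $s$ occurs freely in $p$ then $\C[p]\prune^*\C[s]$. No $\rhd$-step creates a free variable.
\item Subterms of terms in $\SN$ are in $\SN$. If $u\in\SN$ then $\lambda x\,u\in\SN$ and $\iota_i(u)\in\SN$.
\item If $t\,\sigma\in\SN$ then $x\,\sigma\in\SN$ and $\bullet\,\sigma\in\SN$.
\end{enumerate}
\end{lem}
\begin{proof}
Items (1), (2) and (4) follow by inspection of the rules. For (1), note that the side conditions of (com) and (drop) concern only bound variables. No rule distinguishes a free variable from another free variable or from $\bullet$. So replacing a free variable by one of these creates no new steps, which gives (3). Item (5) follows from (3), using induction on $u$ for its second part. For (6), item (1) gives $z\,\sigma\in\SN$ for a fresh $z$, and we replace $z$ by $x$ or $\bullet$.
\end{proof}

For stacks, write $\sigma\red\sigma'$ if $\sigma'$ arises by a $\red$-step inside an eliminator, or by replacing adjacent eliminators $\kappa\,\xi$ with $\kappa^\xi$. Write $\sigma\rhd\sigma'$ if $\sigma\red\sigma'$ or $\sigma'$ is $\sigma$ without its last element. Then $\sigma\rhd\sigma'$ implies $t\sigma\rhd t\sigma'$ for every $t$, and $\sigma'$ is no longer than $\sigma$.

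\begin{lem}[Expansion]\label{lem:exp}\mbox{}
\begin{enumerate}
\item If $t\in\SN$ and $\bullet\,\sigma\in\SN$, then $\bullet\,t\,\sigma\in\SN$ and $\bullet\,\efq\,\sigma\in\SN$.
\item If $t\in\SN$ and $u[t/x]\,\sigma\in\SN$, then $(\lambda x\,u)\,t\,\sigma\in\SN$.
\item Let $i<k$. If $t\in\SN$, $u_i[t/x_i]\,\sigma\in\SN$ and $u_j\sigma\in\SN$ for all $j<k$, then $\iota_i(t)[x_j.u_j]_{j<k}\,\sigma\in\SN$.
\item If $w\,\sigma\in\SN$ for all $w\in W$, then $\mathsf c_W\,\sigma\in\SN$.
\end{enumerate}
\end{lem}
\begin{proof}
In each item we show that all one-step reducts are in $\SN$. Two kinds of step are common to all items. A step $\sigma\rhd\sigma'$ preserves the hypotheses, and makes a step in every term of the hypotheses that ends in $\sigma$. It is covered by the inductions below. A pruning to a component of the last element of $\sigma$ yields a reduct of such a term, which is in $\SN$. We list the remaining steps.

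(1) For $\bullet\,t\,\sigma$, use induction on the pair $(t,\bullet\,\sigma)$. The remaining steps are $t\red t'$ and, if $\sigma=\epsilon$, prunings to $\bullet$ and $t$. For $\bullet\,\efq\,\sigma$, use induction on the length of $\sigma$ and then on $\bullet\,\sigma$. If $\sigma=\epsilon$, the only step leads to $\bullet$. If $\sigma=\xi\,\sigma'$, the remaining step leads to $\bullet\,\efq\,\sigma'$, and $\bullet\,\sigma'\in\SN$ by Lemma~\ref{lem:elem}(6).

(2) Use induction on $t$ and then on $u[t/x]\sigma$. Contracting the head redex gives $u[t/x]\sigma$. A step $t\red t'$ preserves the hypotheses by Lemma~\ref{lem:elem}(2). A step $u\red u'$ makes a step in $u[t/x]\sigma$. If $\sigma=\epsilon$, pruning gives $t$ or $\lambda x\,u$, and both are in $\SN$ by Lemma~\ref{lem:elem}.

(3) Use induction on $t$, then on the tuple consisting of $u_i[t/x_i]\sigma$ and all $u_j\sigma$, ordered componentwise, and then on the length of $\sigma$. The head contraction and the steps in $t$ or $u_j$ are treated as in (2). A (case)-step that moves the first element of $\sigma$ into the branches leaves the tuple unchanged and shortens $\sigma$. If $\sigma=\epsilon$, pruning gives $\iota_i(t)$ or $u_j[\bullet/x_j]$, which are in $\SN$.

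(4) Fix $w_0\in W$ and use induction on $w_0\sigma$. The remaining steps lead to terms $w\sigma$ with $w\in W$.
\end{proof}

\begin{lem}[Countable Choice]\label{lem:choice}
Let $F$ be a nonempty countable set of terms with finitely many free variables altogether. There is a term $\Sigma F$ such that $\Sigma F\red^+f$ for every $f\in F$, and $(\Sigma F)\,\sigma\in\SN$ whenever $f\sigma\in\SN$ for all $f\in F$.
\end{lem}
\begin{proof}
Let $\vec z$ list the free variables. Put $W=\{\lambda\vec z\,f: f\in F\}$ and $\Sigma F=\mathsf c_W\,\vec z$. The first claim is clear. For the second, repeated use of Lemma~\ref{lem:exp}(2) gives $(\lambda\vec z\,f)\,\vec z\,\sigma\in\SN$ for all $f\in F$, and Lemma~\ref{lem:exp}(4) applies.
\end{proof}

A parallel composition may communicate before it has absorbed its stack. The next lemma shows that this is harmless.

\begin{lem}[Distribution]\label{lem:dist}
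If $a$ is not free in $\sigma$ and $u\sigma\parallel_av\sigma\in\SN$, then $(u\parallel_av)\,\sigma\in\SN$.
\end{lem}
\begin{proof}
Define a term $t\star\sigma$ and a positive integer $d(t)$ by
\[
\begin{array}{ll}
(u\,\xi)\star\sigma=u\star(\xi\,\sigma),& d(u\,\xi)=2d(u),\\
(u\parallel_bv)\star\sigma=(u\star\sigma)\parallel_b(v\star\sigma),\qquad& d(u\parallel_bv)=d(u)+d(v)+1,\\
h\star\sigma=h\,\sigma,& d(h)=1\quad\text{for all other terms $h$.}
\end{array}
\]
Put $t^\flat=t\star\epsilon$. By (par), $t\sigma\red^*t\star\sigma$. The two terms in the statement have the same image under $\flat$, and this image is a reduct of the first, so it is in $\SN$. It therefore suffices to prove that $t^\flat\in\SN$ implies $t\in\SN$. This follows from the two claims below, by induction on $t^\flat$ and then on $d(t)$.

Observe first that $t\star\sigma$ is a parallel composition of one or more \emph{leaves} $h\,\rho\,\sigma$. So $\sigma\red\sigma'$ implies $t\star\sigma\red^+t\star\sigma'$.

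\emph{Claim 1. If $t\red t'$, then for every $\sigma$ either $t\star\sigma\red^+t'\star\sigma$, or $t\star\sigma=t'\star\sigma$ and $d(t')<d(t)$.}

We use induction on $t$. Suppose $t$ is neither an elimination nor a parallel composition, or the step contracts a redex $(\lambda x\,u)s$ or $\iota_i(s)\kappa$ at the root. Then $t\star\sigma=t\sigma\red t'\sigma\red^*t'\star\sigma$.

Otherwise let $t=u\,\xi$. A step in $u$ is covered by the induction hypothesis. A step in $\xi$, or a (case)-step at the root, is covered by the observation. A (par)-step at the root leaves $t\star\sigma$ unchanged and lowers $d$.

Finally let $t$ be a parallel composition. A step inside one side is covered by the induction hypothesis, and a (drop)-step at the root is matched by a (drop)-step. Consider
\[
t=\C[p]\parallel_bv\ \red\ \C[v[\K s/b]]\parallel_bv=t'.
\]
Then $t\star\sigma=\C'[p\star\sigma]\parallel_b(v\star\sigma)$, where $\C'$ results from $\C$ by applying $\star\,\sigma$ to its processes. The term $b\,s$ still occurs freely in $p\star\sigma$, as an induction on $p$ shows. Since $\K s$ is an abstraction, $(v\star\sigma)[\K s/b]=v[\K s/b]\star\sigma$. So one (com)-step leads to $t'\star\sigma$.

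\emph{Claim 2. If $t\prune t'$, then $t^\flat\rhd^+t'^\flat$.}

Both $\flat$ and $\rhd$ pass through parallel contexts, so we may assume that $t'$ is a component of $t$. If $t$ is an abstraction or an injection, then $t^\flat=t\prune t'\red^*t'^\flat$. If $t$ is a parallel composition, then $t^\flat\prune t'^\flat$. Let $t=u\,\xi$. If $t'=u$, prune $\xi$ off each leaf of $u\star\xi$. If $t'$ is a component of $\xi$, prune $u\star\xi$ down to one leaf and then to $t'$, and use $t'\red^*t'^\flat$.
\end{proof}

\subsection{Definition of Realizability}

A \textbf{test set} is a set of stacks that contains $\epsilon$ and whose members $\sigma$ all satisfy $\bullet\,\sigma\in\SN$. A \textbf{valuation} $\eta$ assigns a test set to each predicate variable. Put $\mathsf p_i=\lambda x_0\lambda x_1\,x_i$.

\begin{defi}[Tests and Realizers]
By induction on $A$ we define the set $\tests A_\eta$ of tests and the set of realizers
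\[
|A|_\eta=\{t: t\,\sigma\in\SN\text{ for all }\sigma\in\tests A_\eta\}.
\]
We omit $\eta$ where it does not change.
\begin{align*}
\tests{\mathcal P(\vec m)}&=\{\epsilon\},\qquad\tests{X(m)}=\eta(X),\qquad\tests\bot=\{\sigma:\bullet\,\sigma\in\SN\},\\
\tests{A\to B}&=\{\epsilon\}\cup\{t\,\sigma:t\in|A|,\ \sigma\in\tests B\},\\
\tests{A_0\land A_1}&=\{\epsilon\}\cup\{\mathsf p_i\,\sigma:i\in\{0,1\},\ \sigma\in\tests{A_i}\},\\
\tests{A_0\lor A_1}&=\{\sigma:\iota_i(t)\,\sigma\in\SN\text{ for all $i$ and all }t\in|A_i|\},\\
\tests{\exists\alpha A}&=\{\sigma:\iota_0(t)\,\sigma\in\SN\text{ for all }t\in|A|\},\\
\tests{\forall\alpha A}&=\{\epsilon\}\cup\{\bullet\,\sigma:\sigma\in\tests A\},\\
\tests{\forall XA}_\eta&=\{\epsilon\}\cup\{\bullet\,\sigma:\sigma\in\tests A_{\eta[X:=\mathcal X]}\text{ for some test set }\mathcal X\}.
\end{align*}
In the clauses for $\to,\land,\forall$, the expressions $t\,\sigma$, $\mathsf p_i\,\sigma$, $\bullet\,\sigma$ denote stacks with the displayed first element.
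\end{defi}

By induction on $A$, using Lemmas~\ref{lem:elem}(5,6) and~\ref{lem:exp}(1), each $\tests A$ is a test set. Consequently $|A|\subseteq\SN$, and $|A|$ contains $\bullet$ and all variables. Individual terms play no role in the definition, so another induction on $A$ gives
\begin{equation}\label{eq:subst}
\tests{A[m/\alpha]}_\eta=\tests A_\eta,\qquad\tests{A[\lambda\alpha B/X]}_\eta=\tests A_{\eta[X:=\tests B_\eta]}.
\end{equation}

\subsection{Properties of Realizers}

\begin{prop}[Abstraction]\label{prop:abs}
If $u[t/x]\in|B|$ for all $t\in|A|$, then $\lambda x\,u\in|A\to B|$.
\end{prop}
\begin{proof}
For nonempty tests, use Lemma~\ref{lem:exp}(2). For $\epsilon$, note that $u[\bullet/x]\in\SN$, so that $\lambda x\,u\in\SN$.
\end{proof}

We now come to the heart of the proof.

\begin{prop}[Parallel Composition]\label{prop:par}
Fix a variable $a$ and put
\begin{align*}
L&=\{u:u[f/a]\in\SN\text{ for all }f\in|A\to B|\},\\
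R&=\{v:v[g/a]\in\SN\text{ for all }g\in|B\to A|\}.
\end{align*}
If $u\in L$ and $v\in R$, then $u\parallel_av\in\SN$.
\end{prop}
\begin{proof}
We state Steps 1--3 for the left side. They hold symmetrically for the right side.

\emph{Step 1: every $v\in R$ determines a realizer of $A\to B$.} With $x$ fresh, put
\[
o_v=\lambda x\ \bullet\,(v[\K x/a]).
\]
Let $t\in|A|$. By Proposition~\ref{prop:abs}, $\K t\in|B\to A|$, so $v[\K t/a]\in\SN$. By Lemma~\ref{lem:exp}(1), $\bullet\,(v[\K t/a])\in|B|$. A second use of Proposition~\ref{prop:abs} gives $o_v\in|A\to B|$.

\emph{Step 2: simulation.} Write $u\rhd_vu'$ if either $u\rhd u'$, or $u=\C[p]$ and $u'=\C[v[\K t/a]]$ where $a\,t$ occurs freely in $p$. We claim that
\begin{equation}\label{eq:sim}
u\rhd_vu'\ \text{ and }\ f\red^*o_v\quad\text{imply}\quad u[f/a]\rhd^+u'[f/a].
\end{equation}
The first alternative is Lemma~\ref{lem:elem}(1). In the second, let $\C',p',t'$ be the results of substituting $f$ for $a$ in $\C,p,t$. Then $f\,t'$ occurs freely in $p'$, and
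\[
f\,t'\red^+\bullet\,(v[\K t'/a]).
\]
After these steps $v[\K t'/a]$ occurs freely in the reduct of $p'$. By Lemma~\ref{lem:elem}(4) we can prune down to $\C'[v[\K t'/a]]$, which is $u'[f/a]$.

\emph{Step 3: if $u\in L$, $v\in R$ and $u\rhd_vu'$, then $u'\in L$.} Let $f\in|A\to B|$ and put $f'=\Sigma\{f,o_v\}$. By Step 1 and Lemma~\ref{lem:choice}, $f'\in|A\to B|$, so $u[f'/a]\in\SN$. By \eqref{eq:sim} and Lemma~\ref{lem:elem}(2),
\[
u[f'/a]\ \rhd^+\ u'[f'/a]\ \red^*\ u'[f/a].
\]
Hence $u'[f/a]\in\SN$.

\emph{Step 4: termination.} Suppose that an infinite $\rhd$-sequence starts from $u_0\parallel_av_0$, with $u_0\in L$ and $v_0\in R$. A step from a term $u\parallel_av$ with $u\in L$ and $v\in R$ is of one of three kinds:
\begin{itemize}
\item it leads to $u'\parallel_av$ with $u\rhd_vu'$;
\item it leads to $u\parallel_av'$ with $v\rhd_uv'$;
\item it removes the root, by (drop) or pruning, and leads to $u[\bullet/a]$ or $v[\bullet/a]$.
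\end{itemize}
The third kind is impossible in an infinite sequence, because $\bullet$ realizes every formula. By Step 3, the sequence therefore consists of terms $u_n\parallel_av_n$ with $u_n\in L$ and $v_n\in R$.

By symmetry we may assume that infinitely many steps are of the first kind. Since no step creates free variables, we can form
\[
f=\Sigma\{o_{v_n}:n\in\mathbb N\}.
\]
By Step 1 and Lemma~\ref{lem:choice}, $f\in|A\to B|$, so $u_0[f/a]\in\SN$. But by \eqref{eq:sim}, each step of the first kind gives $u_n[f/a]\rhd^+u_{n+1}[f/a]$, while the other steps leave $u_n$ unchanged. This is a contradiction.
\end{proof}

\subsection{The Adequacy Theorem}

The \textbf{erasure} $t^\circ$ of a proof term is defined by the following clauses, with $z$ fresh, and commutes with the other constructs:
\begin{gather*}
(\lambda\alpha\,u)^\circ=(\Lambda X\,u)^\circ=\lambda z\,u^\circ,\qquad
\langle u,v\rangle^\circ=\lambda z\,z\,u^\circ v^\circ,\qquad(m,u)^\circ=\iota_0(u^\circ),\\
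m^\circ=(\lambda\alpha B)^\circ=\bullet,\qquad\pi_i^\circ=\mathsf p_i,\qquad[(\alpha,x).u]^\circ=[x.u^\circ].
\end{gather*}
Erasure commutes with substitution for proof variables and ignores the other substitutions. Inspecting Definition~\ref{def:red}, we obtain
\begin{equation}\label{eq:erase}
t\red t'\quad\text{implies}\quad t^\circ\red^+t'^\circ.
\end{equation}
A projection takes three steps, and every other rule takes one.

\begin{thm}[Adequacy]\label{thm:adeq}
Let $x_1:A_1,\dots,x_n:A_n\vdash t:C$ in $\LCS$. For every valuation $\eta$ and all $s_i\in|A_i|_\eta$, we have $t^\circ[s_1/x_1,\dots,s_n/x_n]\in|C|_\eta$.
\end{thm}
\begin{proof}
We use induction on the typing derivation, and write $\bar u$ for $u^\circ[\vec s/\vec x]$.

The case of a variable is trivial. The eliminations of $\to,\land,\forall\alpha,\forall X$ and the introductions of $\lor,\exists$ follow from the definition of tests and \eqref{eq:subst}. The introduction of $\to$ is Proposition~\ref{prop:abs}.

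For the introduction of $\forall\alpha$ or $\forall X$, we have $\bar t=\lambda z\,\bar u$ with $\bar u\in\SN$, which settles the empty test. For a test with first element $\bullet$ and tail $\sigma$, the induction hypothesis gives $\bar u\,\sigma\in\SN$, and Lemma~\ref{lem:exp}(2) applies. In the second-order case the induction hypothesis is used at $\eta[X:=\mathcal X]$. This is legitimate because $X$ is not free in the assumptions.

For the introduction of $\land$, let $\sigma\in\tests{B_i}$ and $\bar u_j\in|B_j|$ for $j=0,1$. Three uses of Lemma~\ref{lem:exp}(2) give $(\lambda z\,z\,\bar u_0\bar u_1)\,\mathsf p_i\,\sigma\in\SN$. The empty test follows by taking a subterm.

For the elimination of $\lor$, let $t=u\,[y_0.u_0,y_1.u_1]$ with $u:B_0\lor B_1$, and let $\sigma\in\tests C$. By induction, $\bar u_j[s/y_j]\,\sigma\in\SN$ for all $s\in|B_j|$, and in particular for $s=y_j$. By Lemma~\ref{lem:exp}(3), the stack $[y_0.\bar u_0,y_1.\bar u_1]\,\sigma$ is a test for $B_0\lor B_1$. Hence $\bar t\,\sigma\in\SN$. The elimination of $\exists$ is the same with one branch. For $\bot$, Lemma~\ref{lem:exp}(1) shows that $\efq\,\sigma\in\tests\bot$.

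Finally let $t=u\parallel_av$ and $\sigma\in\tests C$, with $a$ not free in $\sigma$ or $\vec s$. By induction, $\bar u\,\sigma\in L$ and $\bar v\,\sigma\in R$ in the notation of Proposition~\ref{prop:par}. So $\bar u\sigma\parallel_a\bar v\sigma\in\SN$, and Lemma~\ref{lem:dist} gives $\bar t\,\sigma\in\SN$.
\end{proof}

\subsection{Strong Normalization for $\LCS$}

\begin{cor}[Theorem A]\label{cor:sn}
For every proof term $t$ of $\LCS$ we have $t^\circ\in\SN$. In particular, every $\red$-sequence from $t$ is finite.
\end{cor}
\begin{proof}
Take $s_i=x_i$ in Theorem~\ref{thm:adeq}, and use \eqref{eq:erase}.
\end{proof}

\begin{cor}[Herbrand Disjunctions in Any Order]
If $\vdash t:\exists\alpha A$, then every maximal $\red$-sequence from $t$ ends in a term $\C[(m_1,v_1),\dots,(m_n,v_n)]$, and $A[m_1/\alpha]\lor\dots\lor A[m_n/\alpha]$ is provable.
\end{cor}
\begin{proof}
Write the normal form as $\C[p_1,\dots,p_n]$ with no $p_i$ a parallel composition. Each $p_i$ is a head form. A head variable would have to be a channel. But a channel alone has an implication as its type, and an applied channel gives a (com)-redex. So $p_i=(m_i,v_i)$. As in \cite{A16}, replacing each $p_i$ by the appropriate injection of $v_i$ gives a proof of the disjunction.
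\end{proof}

\section{The Subformula Property}\label{sec:sub}

A $\red$-normal term may still use $\D$ on formulas unrelated to its assumptions and conclusion. This happens when the messages depend on local assumptions or eigenvariables, and so cannot be sent. We shall move such an inference upward, toward its messages. To do so, we compare the formulas that it passes on the way, and these are subformulas. The construction is a natural deduction counterpart of the right rule of Sonobe and Corsi \cite{Sonobe,Corsi}.

From now on, every occurrence of a channel is assumed to be applied to an argument. This is achieved by replacing $a$ with $\lambda x\,a\,x$, and it is preserved by all our rules.

\subsection{Split and Exchange}

The new comparisons are ordinary $\D$-inferences that are marked as finished. We write them $u\mid_cv$ and call them, and the variable $c$, \textbf{frozen}. They are typed like $u\parallel_cv$, but they do not count as parallel compositions in the reduction rules, and $c$ does not count as a channel. We regard $u\mid_cv$ as a head form with premises $u$ and $v$. A term is \textbf{plain} if it contains nothing frozen.

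\begin{defi}[Guards]
\textbf{Guards} $k$ and \textbf{guarded terms} $H$ are given by
\[
k::=[\ ]\mid c\,k\,\tau,\qquad\qquad H::=\text{plain term}\mid H\parallel_aH\mid c\,H\,\tau .
\]
Here $c$ is frozen. The stack $\tau$ consists of eliminators $y$, $\alpha$ or $\lambda\alpha X(\alpha)$, where $y$ is a variable that is neither frozen nor a channel.
\end{defi}

The first new rule applies to a guarded term, with $\C$ and $k$ both different from $[\ ]$:
\[
\text{(split)}\qquad \C[\,k[u\parallel_bv]\,]\ \ared\ \C[\,k[u]\parallel_bk[v]\,].
\]

For the second rule we define the \textbf{arguments} of a plain head form. The only argument of an abstraction is the abstraction itself. The arguments of any other introduction are its premises. The arguments of $x\,\sigma$ and $x\,\sigma\,\kappa$ are the proof terms in $\sigma$.

\begin{defi}[Exchange]\label{def:exch}
Consider a guarded term
\[
M=\C[k_1[p_1],\dots,k_n[p_n]],\qquad n\ge2,
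\]
where the $p_i$ are plain head forms and no head variable is a channel of $\C$. It reduces by (exchange) to the term built as follows.

\emph{Comparisons.} List the argument occurrences of all the $p_i$ as $r_1,\dots,r_N$, with types $G_1,\dots,G_N$. Form a complete binary tree of frozen inferences that compares $G_j$ with $G_l$ for every $j<l$. It remains to fill its leaves, so fix one. Write $j\preceq l$ if the assumptions available there form a chain of implications from position $j$ to position $l$. This is a total preorder. If $j\preceq l$ and $j\neq l$, the chain gives a guard $g_{jl}\ne[\ ]$ that turns terms of type $G_j$ into terms of type $G_l$.

\emph{The host.} If some $p_h$ has no arguments, choose such an $h$. Otherwise, let $r_{\mu(i)}$ be a $\preceq$-least argument of $p_i$ for each $i$, and choose $h$ with $\mu(h)$ greatest. In either case, for every argument $r_l$ of $p_h$ and every $i\ne h$ we have a term
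\[
s_i=g_{\mu(i)\,l}[r_{\mu(i)}]:G_l .
\]

\emph{The new arguments.} For each argument $r_l$ of $p_h$ put
\[
r_l^*=\begin{cases}
\C[s_1,\dots,r_l,\dots,s_n]&\text{if $p_h$ is not an abstraction},\\
\lambda y\ \C[s_1y,\dots,q,\dots,s_ny]&\text{if }r_l=p_h=\lambda y\,q,
\end{cases}
\]
where $r_l$ or $q$ fills the $h$-th hole. For $\lambda\alpha\,q$ and $\Lambda X\,q$, use the same binder and the eliminator $\alpha$ or $\lambda\alpha X(\alpha)$ in place of $y$.

\emph{The leaf.} If $p_h$ does not end in a case, the leaf is $k_h[p_h^*]$, where $p_h^*$ is $p_h$ with each argument $r_l$ replaced by $r_l^*$. If $p_h=x\,\sigma\,\kappa$, the leaf is $x\,\sigma^*\kappa^*$. Here $\sigma^*$ is obtained by the same replacement, and $\kappa^*$ by replacing each branch $q$ of $\kappa$ with
\[
\C[k_1[p_1],\dots,k_h[q],\dots,k_n[p_n]].
\]
The terms $\C[\dots]$ displayed in the last two paragraphs are the \textbf{residues} of the step.
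\end{defi}

In the simplest instance, the rule reads
\[
x\,r\parallel_ax'r'\quad\ared\quad x'(c\,r\parallel_ar')\ \mid_c\ x\,(r\parallel_ac\,r').
\]

Both rules preserve types and create no free proof variables. For (split) this is clear. For (exchange), the arguments of $p_i$ lie under no binder of $p_i$, and the material taken from the $i$-th hole of $\C$ is always placed in the $i$-th hole of a copy of $\C$. So the channels keep their types. All holes of a given residue receive terms of one type. No channel of $\C$ occurs outside the residues. The eigenvariable conditions hold because the bound variables of $p_h$ are fresh for the rest of $M$ and for $G_1,\dots,G_N$.

\begin{defi}[Analytic Reduction]
The \textbf{exposed} occurrences in a term are the term itself and, recursively, the premises of exposed head forms. We write $t\ared t'$ if $t\red t'$, or if $t'$ results from (split) or (exchange) at an exposed occurrence.
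\end{defi}

\subsection{Termination and Normal Forms}

For a guarded term $H$, let $\widehat H$ be obtained by replacing every $c\,H'\tau$ with $H'$, erasing, and substituting $\bullet$ for the free variables. Define also
\[
w(H\parallel_aH')=w(H)+w(H')+1,\qquad w(c\,H\,\tau)=2w(H),
\]
and $w(H)=1$ in all other cases.

\begin{lem}[Descent]\label{lem:descent}
Let $H$ be guarded. In each of the following cases $H'$ is guarded.
\begin{enumerate}
\item If $H\red H'$, then $\widehat H\rhd^+\widehat{H'}$.
\item If $H'$ results from (split) at the root of $H$, or $H=c\,H'\tau$, then $\widehat H=\widehat{H'}$ and $w(H')<w(H)$.
\item If $H$ is a plain head form and $H'$ is one of its premises, then $\widehat H\rhd^+\widehat{H'}$.
\item If $H'$ is a residue of an (exchange) at the root of $H$, then $\widehat H\rhd^+\widehat{H'}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A term $c\,H_1\tau$ has no redex outside $H_1$. So the step either takes place inside a plain subterm, where \eqref{eq:erase} applies, or is a (drop)- or (com)-step at some $\parallel$. Channels occur only in plain subterms. Hence a message $t$ is plain, $a\,t$ still occurs freely once the guards are removed, and the substitution of $\K t$ for $a$ affects only plain subterms. Thus $H'$ is guarded, and the same rule leads from $\widehat H$ to $\widehat{H'}$.

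(2) This is immediate from the definitions.

(3) The erasure of a premise is a proper subterm of the erasure of $H$. Prune down to it.

(4) The term $\widehat H$ consists of the erasures of $p_1,\dots,p_n$ placed in $\C$, with $\bullet$ for the free variables. In $\widehat{H'}$, the $h$-th hole contains the erasure of a premise of $p_h$. Every other hole contains the erasure of $p_i$ or of a premise of $p_i$. Prune in each hole as in (3). At least one step is made, in the $h$-th hole.
\end{proof}

Let $\Sub(\Gamma,C)$ be the set of subformulas of $\Gamma$ and $C$. As usual, the instances of a quantified formula count among its subformulas.

\begin{thm}[Theorem B]\label{thm:sub}
Let $\Gamma\vdash t:C$ in $\LCS$, with $t$ plain and its channels applied, and let $\Sub=\Sub(\Gamma,C)$. Every $\ared$-sequence from $t$ is finite. Every $\ared$-normal form reached is \textbf{analytic}, in the following sense:
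\begin{itemize}
\item it contains no $\parallel$, and its frozen inferences compare formulas of $\Sub$;
\item its frozen variables are applied, and all its other subterms have types in $\Sub$.
\end{itemize}
\end{thm}

Reading each $\mid_c$ as $\parallel_c$ turns the normal form into a deduction of the original system, with the property stated in the Introduction.

\begin{proof}
Call a term \emph{bounded} if its type is in $\Sub$, its free frozen variables have types $G\to G'$ with $G,G'\in\Sub$, and its other free proof variables have types in $\Sub$. Call a term \emph{good} if every $\ared$-sequence from it is finite and all the normal forms reached are analytic.

We begin with an observation. Let $p$ be a bounded head form. Assume that its head variable, if frozen, is applied, and that if $p$ is a frozen inference then it compares formulas of $\Sub$. Since $\Sub$ is closed under subformulas, the premises of $p$ are bounded. For the same reason, all initial segments of a term $x\,\sigma$ in $p$, other than a frozen $x$ itself, have types in $\Sub$. Moreover, the $\ared$-steps of $p$ are exactly the $\ared$-steps of its premises, and they preserve its outer shape. Therefore:
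\begin{equation}\label{eq:good}
\text{such a head form is good if its premises are good.}
\end{equation}

We now prove that every bounded guarded term $H$ with $\widehat H\in\SN$ is good, by induction on $\widehat H$ and then on $w(H)$. By Corollary~\ref{cor:sn} and Lemma~\ref{lem:elem}(3), this covers $t$.

\emph{Case 1: $H$ is a head form.} If $H$ is plain, its premises are good by Lemma~\ref{lem:descent}(3). If $H=c\,H'\tau$, its premises are $H'$, which is good by Lemma~\ref{lem:descent}(2), and some variables. In both cases \eqref{eq:good} applies.

\emph{Case 2: $H$ is not a head form.} We first show that $H$ is not normal. If $H$ is not a parallel composition, it is plain, and Proposition~\ref{prop:head} applies. Let $H$ be a parallel composition to which neither $\red$ nor (split) applies. Then $H=\C[k_1[p_1],\dots,k_n[p_n]]$, where the $p_i$ are plain and are not parallel compositions. By Proposition~\ref{prop:head} they are head forms. If a head variable were a channel $a$, some $a\,s$ would occur freely in $k_i[p_i]$, and (com) would apply. So (exchange) applies.

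It remains to show that every one-step reduct of $H$ is good. The only exposed occurrence in $H$ is $H$ itself. For $\red$ and (split), use Lemma~\ref{lem:descent}(1,2) and the induction hypothesis.

Consider (exchange). The type of $p_i$ is in $\Sub$, since it is either the type of $H$ or the antecedent of the type of a free frozen variable. The head variable of $p_i$, if there is one, is free in $H$ and not frozen, so its type is in $\Sub$. It follows that $G_1,\dots,G_N\in\Sub$.

The reduct is bounded. It is built from residues and variables by forming head forms of the kind considered in the observation. Descending from its root, we find that the residues are bounded. They are good by Lemma~\ref{lem:descent}(4) and the induction hypothesis. Repeated use of \eqref{eq:good} shows that the reduct is good.
\end{proof}

When $\Gamma$ or $C$ contains second-order quantifiers, the notion of subformula is weak, as it is in every second-order logic. When they are first-order, the theorem has its full force, even if the initial deduction is second-order.

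\begin{cor}[Conservativity]
Every $\LCS$-deduction of a first-order formula from first-order assumptions reduces to an analytic $\LC$-deduction.
\end{cor}

\begin{rem}\label{rem:exposed}
The restriction to exposed occurrences cannot simply be dropped. Let $P,Q$ be distinct atoms, $G=Q\to Q$, $r=\lambda y\,y:G$ and $z:P$. Consider
\[
z:P\ \vdash\ \bigl(\lambda x^{G\to P}\,(x\,r\parallel_ax\,r)\bigr)(\K z):P.
\]
An exchange under $\lambda x$ would create a frozen comparison of $G$ with $G$. It would survive in the normal form, although $G$ is not a subformula of $P$.
\end{rem}

\section{A Cut-Free Calculus for Second-Order Dummett's Logic}\label{sec:seq}

We extend the calculus of Sonobe and Corsi to second order. Sequents $\Gamma\Rightarrow\Delta$ are pairs of finite sets of formulas. The calculus has:
\begin{itemize}
\item the initial sequents $\Gamma,A\Rightarrow A,\Delta$ and $\Gamma,\bot\Rightarrow\Delta$;
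\item the classical left rules for $\land,\lor,\to,\forall\alpha,\exists\alpha,\forall X$;
\item the classical right rules for $\land,\lor,\exists\alpha$;
\item for $n\ge1$, the rule
\[
\frac{\Gamma,\Gamma_i\Rightarrow B_i,\{F_j:j\ne i\}\qquad(i=1,\dots,n)}{\Gamma\Rightarrow F_1,\dots,F_n,\Delta}\ (\mathsf S).
\]
\end{itemize}
In $(\mathsf S)$, each $F_i$ has one of two forms. Either $F_i=A_i\to B_i$ and $\Gamma_i=\{A_i\}$. Or $F_i$ is $\forall\alpha B_i$ or $\forall XB_i$, the set $\Gamma_i$ is empty, and the quantified variable is not free in the conclusion. There is no cut rule.

\begin{thm}[Theorem C]
The sequent $\Gamma\Rightarrow C$ is derivable if and only if $\Gamma\vdash C$ in $\LCS$. The derivation can be computed from the natural deduction.
\end{thm}
\begin{proof}
For soundness, read $\Delta$ as a disjunction. All rules except $(\mathsf S)$ are intuitionistically valid. For $(\mathsf S)$, repeated use of $\D$ lets us assume that some $F_i$ is implied by all the $F_j$. Under $\Gamma,\Gamma_i$, the $i$-th premise yields $B_i$ or some $F_j$. In the latter case we obtain $F_i$, and hence $B_i$ again. An introduction rule now gives $F_i$.

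For completeness, we allow the processes of a parallel composition to have different types. A \emph{mixed term} for $\Gamma\Rightarrow\Delta$ is an expression $M=\C[p_1,\dots,p_n]$, with $n\geq1$, subject to the following conditions.
\begin{itemize}
\item Each node of $\C$ assigns types $A\to B$ and $B\to A$ to its channel on its two sides.
\item Each $p_i$ is a plain typed term whose type is in $\Delta$.
\item The free proof variables of $p_i$ are channels of $\C$, with the assigned types, or have types in $\Gamma$.
\end{itemize}
We define $\widehat M$ as before. We show by induction on $\widehat M$ that if $\widehat M\in\SN$, then $\Gamma\Rightarrow\Delta$ is derivable. By Corollary~\ref{cor:sn}, this applies to any $\Gamma\vdash t:C$.

By enlarging $\C$, we may assume that no $p_i$ is a parallel composition. If some $p_i$ has a $\red$-reduct, replace it by that reduct and use the induction hypothesis. So let all $p_i$ be head forms.

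If some $p_i$ is $a\,t\,\sigma$ with $a$ a channel, apply (com) at the node that binds $a$. The inserted copy of the other side consists of processes that keep their types. We obtain a mixed term for the same sequent, and the induction hypothesis applies.

In the remaining cases we replace one $p_i$ by one of its premises. This prunes $\widehat M$, so the induction hypothesis applies to the result.

If some $p_i$ is a pair, an injection or a term $(m,u)$, apply the corresponding right rule. Its premises are obtained by such replacements.

If some $p_i$ is $x\,\sigma$ or $x\,\sigma\,\kappa$ with $x$ not a channel, the type of $x$ is in $\Gamma$. Working upward, apply one left rule for each element of $\sigma$, keeping the principal formulas. Each left rule for $\to$ has a side premise $\Gamma'\Rightarrow A,\Delta$ with $\Gamma'\supseteq\Gamma$. It is obtained by replacing $p_i$ with the argument of type $A$. At the end, the type of $x\,\sigma$ is on the left. If there is no $\kappa$, or $\kappa=\efq$, we have reached an initial sequent. Otherwise apply the left rule for $\lor$ or $\exists$, and replace $p_i$ by the branches of $\kappa$.

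Finally, suppose that all $p_i$ are abstractions, of types $F_1,\dots,F_n$. Apply $(\mathsf S)$. Replacing $p_i$ by its body gives a mixed term for the $i$-th premise.

Each case is effective, so the induction describes a terminating algorithm.
\end{proof}

\end{document}
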